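\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fT}{\mathfrak{T}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\red}{\mathrm{red}}
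\newcommand{\nr}{\mathrm{nr}}

\begin{document}

\title[The Brauer-Manin pairing on open surfaces]
{The Brauer-Manin pairing on open surfaces\\
and the Brauer groups of the special fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth projective surface over a $p$-adic field.
For every sufficiently small open subset of $X$, we identify the kernel
of the Brauer-Manin map modulo $n$ with the $n$-torsion in the Brauer
groups of the components of the special fibre of a regular model.
The integer $n$ may be divisible by $p$. In one case of Grunwald-Wang
type, with $p=2$, the identification holds up to a group killed by $2$.
It follows that the completed Brauer-Manin map is injective for all
small open subsets if and only if these components satisfy the Tate
conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Brauer-Manin pairing}
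Let $k$ be a finite extension of $\Q_p$ with ring of integers $O_k$.
For a smooth variety $U$ over $k$, let $C_0(U)$ be Wiesend's tame class
group. It is Suslin's homology in degree zero, and it equals $CH_0(U)$
when $U$ is proper. Yamazaki \cite[Proposition 1.5]{yama} showed that
evaluation at closed points defines a homomorphism
\[ \psi_U : C_0(U) \to \Br(U)^* := \Hom(\Br(U), \Q/\Z). \]
For a curve, $\psi_U/n$ is bijective for all $n$, by theorems of
Lichtenbaum and Scheiderer-van Hamel \cite{svh}.

The main result of \cite{yama} (Theorems 1.6 (1) and 6.3) concerns an
open subset $U$ of a geometrically rational surface, whose boundary is
assumed to generate the geometric N\'eron-Severi group. In that case
$\ker(\psi_U)$ is divisible, and yet $\ker(\psi_U/n)$ can be non-zero
for all sufficiently divisible $n$. Yamazaki bounds this group and
computes some examples. Our aim is to determine it, for small $U$,
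on an arbitrary surface.

\subsection{Earlier work}
Let $X$ be a smooth projective geometrically connected surface over
$k$. By \cite{cp, cjs} it has a regular proper flat model $\cX$ over
$O_k$ whose reduced special fibre $Y = \bigcup Y_i$ has simple normal
crossings.

For $\ell \neq p$, Esnault and Wittenberg \cite{ew} described the
kernel of the $\ell$-adic cycle map of $X$ in terms of $\cX$, starting
from a theorem of Saito and Sato \cite{ss1}. They showed that it
vanishes if the $Y_i$ satisfy the Tate conjecture and the Albanese
variety of $X$ has potentially good reduction. Krishna and Rathore
\cite{kr} recently extended this vanishing to all open subsets of $X$,
again for $\ell \neq p$ and with an extra condition at $\ell = 2$.
An example of Parimala and Suresh \cite{ps} shows that the hypothesis
on the Albanese variety cannot be dropped when $U = X$.
See also \cite{gr} for the structure of $C_0(U)$.

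The other kernel of the pairing is the group $\Br(U)^\perp$ of classes
which vanish at all closed points of $U$. Saito and Sato \cite{ss2}
proved that $\Br(X)^\perp = \Br(\cX)$. For open $U$, its prime-to-$p$
part is studied in \cite{kr} under the hypotheses above.

\subsection{The Brauer groups of the special fibre}
We put
\[ B := \bigoplus_i \Br(Y_i). \]
This group does not depend on $\cX$ (see \S\ref{convention}).
Call $n \in \Z_{>0}$ {\it special} if $p=2$ and $k(\mu_{2^s})/k$ is not
cyclic, where $2^s$ is the $2$-part of $n$. This can happen only if
$p=2$, $8 \mid n$ and $\sqrt{-1} \notin k$.

\begin{theorem}\label{main}
There is a dense open subset $U_0 \subset X$ with the following
properties.
\begin{enumerate}
\item For all $U \subset U_0$ and all $n$, there is a canonical exact
sequence
\[ B[n] \overset{\delta_{U,n}}{\longrightarrow} C_0(U)/n
   \overset{\psi_U/n}{\longrightarrow} \Br(U)^*/n. \]
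\item For each $n$ there is a dense open subset $U_n \subset U_0$ such
that, for all $U \subset U_n$, the map $\delta_{U,n}$ gives an
isomorphism
\[ \bigoplus_i \Br(Y_i)[n] \cong \ker(\psi_U/n) \]
if $n$ is not special. If $n$ is special, its kernel is killed by $2$.
\item For all $U \subset U_0$ and all $n$, we have
$\Br(U)^\perp/n \cong B/n$.
\end{enumerate}
\end{theorem}

Nothing is assumed on the geometry or the reduction of $X$, and no
conjecture is used. We have not decided whether the kernel in (2)
vanishes for special $n$. This does not affect the next result, which
concerns the completed map
$\hat{\psi}_U : \varprojlim_n C_0(U)/n \to \Br(U)^*$.

\begin{theorem}\label{tate}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The Tate conjecture for divisors holds for every $Y_i$.
\item[(b)] $\hat{\psi}_U$ is injective for all $U \subset U_0$.
\item[(c)] $\hat{\psi}_U$ is injective for arbitrarily small $U$.
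\end{enumerate}
If $X$ is geometrically rational, then $\hat{\psi}_U$ is injective for
every $U \subset X$. Whenever $\hat{\psi}_U$ is injective,
$\ker(\psi_U)$ is the maximal divisible subgroup of $C_0(U)$.
\end{theorem}

Thus, for small $U$, both the restriction to $\ell \neq p$ and the
hypothesis on the Albanese variety disappear from the result of
\cite{kr}, and the remaining hypothesis is necessary.

As in \cite[\S 3]{yama}, we express $\ker(\psi_U/n)$ as a subquotient
of $H^3_{\nr}(X)$ (\S\ref{sect-unr}). In \S\ref{sect-lg} we prove
local-global principles for $k(X)$, by patching on Berkovich curves
twice. The idea of patching comes from Harbater-Hartmann-Krashen
\cite{hhk} and Mehmeti \cite{meh}. In \S\ref{sect-res} we show that
$B$ is the group of unramified classes which vanish on all curves.
In \S\ref{sect-ker} we show that these classes survive in $C_0(U)/n$.

\subsection{Conventions}\label{convention}
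For an abelian group $A$, we write $A_{\red}$ for its quotient by the
maximal divisible subgroup and $A\{\ell\}$ for its $\ell$-primary part.
Open subsets of $X$ are non-empty, and $F := k(X)$.

For a field $L$ we put $H^q(L) := H^q(L, \Q/\Z(q-1))$, with Kato's
definition \cite{kato1} in positive characteristic. For $q \leq 3$ we
have $H^q(L)[n] = H^q(L, \Z/n(q-1))$, by Hilbert's Theorem 90 and the
Merkurjev-Suslin theorem. The product of $\gamma \in H^q(L)$ and
$g \in L^*$ is written $\{\gamma, g\}$. If $L$ is a henselian discrete
valuation field with residue field $\kappa$ and uniformizer $\varpi$,
there are a lifting map $\iota : H^q(\kappa) \to H^q(L)$ and an
injection
\[ \lambda : H^q(\kappa) \oplus H^{q-1}(\kappa) \to H^q(L), \qquad
   \lambda(a,b) = \iota(a) + \{\iota(b), \varpi\}. \]
It is bijective away from the characteristic of $\kappa$.

A {\it model} of $F$ is a regular proper flat $O_k$-scheme with
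function field $F$ whose reduced special fibre has simple normal
crossings. By \cite{cp, cjs}, every proper integral $O_k$-scheme with
function field $F$ is dominated by a model, and the preimage of a given
divisor may be included in the normal crossing divisor.

A valuation $w$ of $F$ is {\it divisorial} if it is defined by a
component $Y_w$ of the special fibre of some model. If $w$ does not
appear on $\cX$, then $Y_w$ is birational to the product of a curve and
$\mathbb{P}^1$ by \cite{abh}. Smooth projective curves over finite
fields have trivial Brauer group, so $\Br(Y_w)=0$ in this case.
Hence $B = \bigoplus_w \Br(Y_w)$, the sum being over all divisorial $w$.

\section{Unramified cohomology}\label{sect-unr}
Let $H^3_{\nr}(X) \subset H^3(F)$ be the group of classes without
residues on $X$. Such a class has a restriction to $H^3(k(C))$ for
every integral curve $C \subset X$. Let $A(U)$ be the subgroup of
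classes whose restriction vanishes for all $C \subset X \setminus U$.

\begin{proposition}\label{basic}
Let $U \subset X$ and $n \in \Z_{>0}$.
\begin{enumerate}
\item The group $C_0(U)[n]$ is finite, and there is an exact sequence,
functorial in $U$ and $n$,
\[ H^3_c(U, \Z/n(2)) \to A(U)[n] \to C_0(U)/n
   \overset{\psi_U/n}{\longrightarrow} \Br(U)^*/n. \]
The first map is the natural one through $H^3(X, \Z/n(2))$.
\item The group $A(U)/n$ is finite. It is dual to
$(\Br(U)^\perp)_{\red}[n]$, functorially in $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal{K}_n = R\epsilon_*\mu_n^{\otimes 2}$ be the motivic
complex representing \'etale cohomology. Its truncation
$\tau_{\leq 2}\mathcal{K}_n$ is the motivic complex $\Z/n(2)$
(see \cite[\S 2.2]{yama}). Put
$A^i_n = \Hom(M^c(U), \tau_{\geq 3}\mathcal{K}_n[i])$ in Voevodsky's
category \cite{voe}. This is the cdh cohomology of the pair
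$(X, X \setminus U)$ with coefficients in $\tau_{\geq 3}\mathcal{K}_n$.
The scheme $X \setminus U$ has a cdh covering by the normalizations of
its curves and finitely many closed points, and $k$ has cohomological
dimension two. Therefore $A^i_n = 0$ for $i<3$ and $A^3_n = A(U)[n]$.

Motivic cohomology with compact support in weight two and degree $i$
is Suslin's homology $H^M_{4-i}(U, \Z/n)$. We obtain an exact sequence
\begin{multline*}
0 \to H_1^M(U, \Z/n) \to H^3_c(U, \Z/n(2)) \to A(U)[n] \\
\to C_0(U)/n \to H^4_c(U, \Z/n(2)) \to A^4_n \to 0.
\end{multline*}
The map out of $C_0(U)/n$ is the cycle map, which has the same kernel
as $\psi_U/n$ by \cite[Lemma 4.1]{yama}. Since $C_0(U)[n]$ is a
quotient of the first term, (1) follows.

By duality, $A^4_n$ is dual to the group $P_n$ of classes in
$H^2(U, \mu_n)$ vanishing at all closed points. It is an extension of
$\Br(U)^\perp[n]$ by $\Pic(U)/n$. The Bockstein sequences give
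\[ A(U)/n = \ker(A^4_n \to \varinjlim_m A^4_{nm}). \]
This group is dual to the quotient of $P_n$ by the intersection of the
images of the maps $P_{nm} \to P_n$. These maps are surjective on the
Picard parts and are multiplication by $m$ on the Brauer parts. As
$\Br(U)^\perp[m]$ is finite for all $m$, the quotient is
$(\Br(U)^\perp)_{\red}[n]$.
\end{proof}

\section{Local-global principles}\label{sect-lg}

\subsection{Curves}
In this subsection, $E$ is a field of characteristic zero which is
henselian for a valuation of rank one. Let $C$ be a smooth projective
curve over $E$, possibly disconnected, with ring of rational functions
$L$. Let $T_L$ be the topological space underlying the Berkovich
analytification of $C$ over the completion $\hat{E}$. It is compact of
dimension one, so $H^2(T_L, -) = 0$ and $H^1(T_L, -)$ is right exact.

A point $z \in T_L$ is either a rank one valuation of a factor of $L$
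extending that of $E$, or a closed point of $C$. In the second case we
attach to $z$ its discrete valuation. In both cases $O_z$ is the
valuation ring and $L_z$ is the henselization.

Let $M$ be a bounded below complex of torsion Galois modules over $L$.
Take its derived direct image on $C$, analytify, and take the higher
direct images on $T_L$. By \cite[4.2.4, 7.1.1]{berk} this gives sheaves
$\cH^q(M)$ with stalks $H^q(L_z, M)$, and exact sequences
\begin{equation}\label{leray}
0 \to H^1(T_L, \cH^{q-1}(M)) \to H^q(L, M) \to H^0(T_L, \cH^q(M)) \to 0.
\end{equation}
A germ at $z$ comes from a class over a finite subextension $L'$ of
$L_z$. The map $T_{L'} \to T_L$ is a local isomorphism at the
corresponding point, so this class represents the germ near $z$.

For $q=2$, the next lemma is essentially a case of \cite{meh}; see
also \cite{hhk}.

\begin{lemma}\label{curve}
The map $H^q(L) \to \prod_z H^q(L_z)$ is injective for $q=2,3$.
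Moreover $H^1(T_L, \cH^1(\mu_n)) = 0$ for all $n$.
\end{lemma}

\begin{proof}
For $q=2$, a class in the kernel is unramified, so it comes from an
Azumaya algebra on $C$. The analytic local rings are henselian, so this
algebra splits locally on $T_L$. Since $H^2(T_L, \cO^*) = 0$, it is the
endomorphism algebra of an analytic vector bundle. By GAGA it splits
over $\hat{E}$. It then splits over $E$, which is existentially closed
in $\hat{E}$. By \eqref{leray} we get $H^1(T_L, \cH^1(\mu_n)) = 0$.

Each map $L^* \to L_z^*/n$ is surjective. By the Merkurjev-Suslin
theorem, $\cH^2(\mu_n^{\otimes 2})$ is therefore a quotient of a direct
sum of copies of $\cH^1(\mu_n)$ indexed by $L^*$. So its $H^1$
vanishes, which proves the case $q=3$.
\end{proof}

\begin{lemma}\label{symbols}
Let $\ell$ be a prime with $\mu_\ell \subset E$. Suppose that $C$ comes
from a curve $C_K$ over a dense subfield $K \subset E$. Then
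$K_2(L)/\ell$ is generated by the image of $K_2(K(C_K))$ and by the
norms $N_{E'/E}\{u, a\}$, where $E'/E$ is finite,
$u \in (L \otimes_E E')^*$ and $a \in E'^*$.
\end{lemma}

\begin{proof}
Let $D$ be the subgroup generated by these norms. Every $f \in L^*$ is
a quotient of two sections of a line bundle coming from $C_K$. Such a
section $s$ is a limit of sections $s_0$ defined over $K$. It suffices
to show that, for given $g \in L^*$, we have $\{s_0/s, g\} \in D$ when
$s_0$ is close to $s$. Indeed, modulo $D$ we can then replace the two
entries of $\{f,g\}$, one after the other, by functions on $C_K$.

Call a function small on a set if its absolute value there is less than
$|\ell|^2$. One plus a small function has trivial class in
$\cH^1(\mu_\ell)$. For each zero $P$ of $s$, choose a neighbourhood
$W_P \subset T_L$ which is a closed disc over the completion of $E(P)$,
whose coordinate $t$ is a rational function over $E(P)$ vanishing at
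$P$. We take the $W_P$ disjoint, and so small that $P$ is the only zero
of $s$ in $W_P$ and $g = ct^m(1+\text{small})$ on $W_P$, with
$c \in E(P)^*$.

Let $s_0$ tend to $s$. Then $s_0/s - 1$ becomes small outside the
interiors of the $W_P$. On $W_P$, Weierstrass preparation gives
\[ s_0/s = (1+\text{small}) \prod_j (1 - a_j/t), \]
where the $a_j$ are algebraic over $E$ and tend to $0$. We have
$\{1-a/t, t\} = \{1-a/t, a\}$ for $a \neq 0$. So on $W_P$ the section
of $\cH^2(\mu_\ell^{\otimes 2})$ defined by $\{s_0/s, g\}$ equals
\[ \sum_a N_{E(P,a)/E(P)} \{1 - a/t,\ ca^m\}, \]
where $a$ runs through the non-zero $a_j$ up to conjugacy, with
multiplicities.

The class of $1-a/t$ is trivial near the boundary of the disc. Its
extension by zero is a global section of $\cH^1(\mu_\ell)$ on the curve
$C \otimes_E E(P,a)$. By \eqref{leray} it comes from a function
$u_{P,a}$ on that curve. The class
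\[ \{s_0/s, g\} - \sum_{P,a} N_{E(P,a)/E}\{u_{P,a},\ ca^m\} \]
vanishes in every stalk. Since $K_2(L)/\ell \cong \Br(L)[\ell]$, it is
zero by Lemma \ref{curve}.
\end{proof}

\subsection{Supports}\label{supports}
Let $L$ be a finitely generated field over $k$. Let $\Val(L)$ be the
set of valuations $x$ of $L$, of any rank, whose ring $(O_x, \fm_x)$
dominates $O_k$. It is compact in the constructible topology. We write
$L_x$ for the henselization. For a Galois cohomology class $\gamma$
over $L$, put
\[ \Supp(\gamma) := \{ x \in \Val(L) \mid
   \gamma \neq 0 \text{ over } L_x \}. \]
This set is closed. Indeed, if $\gamma$ dies in $L_x$, it is killed by
adjoining a root of an irreducible monic $P \in O_x[T]$ with
$P(0) \in \fm_x$ and $P'(0) \notin \fm_x$, and these conditions on $x$
are open. If $x \in \Val(F)$ has centre $y$ on a model $\cX$, then
$\cO^h_{\cX,y} \subset F_x$.

Let $v$ be a valuation of a subfield $K \subset L$. We say that $x$
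{\it lies over} $v$ if $O_x \cap K \subset O_v$, or equivalently
$\fm_v \subset \fm_x$. Then $K_v \subset L_x$. If $K/k$ has
transcendence degree one, every $x$ lies over a point of $T_K$, namely
the rank one coarsening of $x|_K$. Compactness gives the following.
\begin{itemize}
\item[$(\dagger)$] If a closed set $\Sigma \subset \Val(L)$ has no
element over $v$, then there are finitely many $f_j \in \fm_v$ such
that no $x \in \Sigma$ has all the $f_j$ in $\fm_x$.
\end{itemize}

A {\it curve of $F$} is an integral curve $C$ on a smooth projective
surface with function field $F$. It defines a discrete valuation of
$F$. Over its henselization, $\gamma \in H^q(F)$ takes the form
$\lambda(\gamma_0, \gamma_1)$ with $\gamma_0 \in H^q(k(C))$ and
$\gamma_1 \in H^{q-1}(k(C))$. The valuations lying over $C$ are the
composites with elements of $\Val(k(C))$. Hence:
\begin{itemize}
\item[$(\ddagger)$] $\Supp(\gamma)$ has no element over $C$ if and only
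if $\gamma_0$ and $\gamma_1$ have empty support.
\end{itemize}
A class over $k(C)$ with empty support vanishes at all points of
$T_{k(C)}$. So it is zero if its degree is $2$ or $3$, by Lemma
\ref{curve}.

\begin{lemma}\label{fibre}
Let $K \subset F$ have transcendence degree one over $k$, let
$v \in T_K$, and let $\gamma \in H^q(F)$ with $q \in \{2,3\}$. Suppose
that $\Supp(\gamma)$ has no element over $v$. If $q=2$ and $v$ is a
closed point, suppose also that no ramification curve of $\gamma$ on
$X$ maps to $v$. Then $\gamma$ vanishes over $L := F \otimes_K K_v$.
\end{lemma}

\begin{proof}
By Lemma \ref{curve} with $E = K_v$, it suffices to show that $\gamma$
dies in each $L_z$. This field is henselian for a valuation extending
$v$ (a composite one if $z$ is a closed point). This settles the case
where $v$ is not a closed point.

Otherwise that valuation is trivial on $k$. If its residue field is
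algebraic over $k$, we compose it with the $p$-adic valuation and
conclude in the same way. If not, it is defined by a curve $C$ of $F$,
and $(\ddagger)$ applies. It remains to see that $\gamma_1 = 0$ when
$q=2$. This holds by hypothesis if $C$ lies on $X$. If $C$ is
exceptional, it is a projective line over a finite extension of $k$.
Then $T_{k(C)}$ is contractible, and $\gamma_1=0$ by \eqref{leray}.
\end{proof}

\subsection{Surfaces}

\begin{theorem}\label{lg}
\begin{enumerate}
\item A class in $H^3(F)$ with empty support is zero.
\item The classes in $\Br(F)$ with empty support form a divisible group.
\item Let $w$ be divisorial and $b \in \Br(Y_w)[n]$. There is a class
in $\Br(F)[n]$ with support in $\{w\}$ whose image in $\Br(F_w)$ is
$\iota(b)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K = k(t) \subset F$ with $t$ transcendental, and put $T = T_K$.
This space is contractible. For a torsion Galois module $\Lambda$ over
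$k$, apply \eqref{leray} to $R\Gamma(F \otimes_K \bar{K}, \Lambda)$.
We get sheaves $\cF^q$ on $T$ with stalks
$H^q(F \otimes_K K_v, \Lambda)$, and exact sequences
\begin{equation}\label{leray2}
0 \to H^1(T, \cF^{q-1}) \to H^q(F, \Lambda) \to H^0(T, \cF^q) \to 0.
\end{equation}

(1) We may assume that the class has prime order $\ell$ and, by a norm
argument, that $\mu_\ell \subset k$. Take
$\Lambda = \mu_\ell^{\otimes 2}$. By Lemma \ref{fibre} the class lies
in $H^1(T, \cF^2)$. For a finite extension $K'/K$ and
$u \in (F \otimes_K K')^*$, the rule $a \mapsto N_{K'/K}\{u,a\}$
defines a map
\[ \cH^1(\Ind_{K'}^K \mu_\ell) \to \cF^2. \]
Its source has trivial $H^1$, by \eqref{leray} and Lemma \ref{curve}
for $K'$. The constant sheaf $K_2(F)/\ell$ also has trivial $H^1$. By
Lemma \ref{symbols} with $E = K_v$, the direct sum of all these sheaves
surjects onto $\cF^2$. Hence $H^1(T, \cF^2) = 0$.

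(2) Given such a class, choose $t$ non-constant on each of its
ramification curves on $X$, and take $\Lambda = \Q/\Z(1)$. By Lemma
\ref{fibre} the class lies in $H^1(T, \cF^1)$. This group is divisible,
because the stalks $(F \otimes_K K_v)^* \otimes \Q/\Z$ of $\cF^1$ are.
All its elements have empty support.

(3) We start with a claim. Let $F' \subset F_w$ be finite over $F$,
with induced valuation $w'$, and let $\gamma \in \Br(F')$ have image
$\iota(b)$. {\it Then $\Supp(\gamma) \setminus \{w'\}$ is closed and
has no element over $w'$.}

To see this, note that $b$ vanishes at every non-generic point of
$Y_w$, since it vanishes on the normalization of every curve. So $b$
dies in the henselization of any non-trivial valuation of the residue
field of $w'$. This gives the second assertion. Next, $\gamma$ extends
to a finitely generated $O_k$-algebra $R \subset O_{w'}$ whose reduced
special fibre is an open subset of $Y_w$, with local ring $O_{w'}$ at
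its generic point. The open set $\{x \mid R \subset O_x\}$ meets
$\Supp(\gamma)$ at most in $w'$. This gives the first assertion.

Now choose $t \in O_w$ with transcendental residue, and take
$\Lambda = \mu_n$. Put $v = w|_K$ and $L = F \otimes_K K_v$. Then $w$
is a point of $T_L$ with $L_w = F_w$. Represent the germ $\iota(b)$ of
$\cH^2(\mu_n)$ by a class $\gamma$ as above. Apply $(\dagger)$ to
$\Supp(\gamma) \setminus \{w'\}$ and $w'$. The inequalities $|f_j|<1$
define a neighbourhood of $w$ on which our section vanishes outside
$w$. It extends by zero to $T_L$. By \eqref{leray} we obtain
$\gamma_v \in \Br(L)[n] = \cF^2_v$ which is $\iota(b)$ at $w$ and zero
at all other points of $T_L$.

Represent $\gamma_v$ by a class $\gamma'$ over $F \otimes_K K'$, where
$K' \subset K_v$ is finite over $K$. Let $v'$ and $w'$ be the
valuations induced by $v$ and $w$. By the claim and the choice of
$\gamma_v$, the set $\Supp(\gamma') \setminus \{w'\}$ is closed and has
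no element over $v'$. By $(\dagger)$ it has no element over any point
of some neighbourhood of $v'$ in $T_{K'}$. Remove the finitely many
closed points to which a ramification curve of $\gamma'$ maps. By Lemma
\ref{fibre}, the section of $\cF^2$ defined by $\gamma'$ then vanishes
on a punctured neighbourhood of $v$. We extend it by zero and lift it
by \eqref{leray2}. This is the required class.
\end{proof}

\section{Classes vanishing along curves}\label{sect-res}
For $q=2,3$, let $S^q \subset H^q(F)$ be the group of classes whose
support has no element over any curve of $F$. Note that
$\{S^2, F^*\} \subset S^3$.

\begin{lemma}\label{limit}
We have $S^3 = \bigcap_U A(U)$ and $S^2 = \bigcup_U \Br(U)^\perp$.
\end{lemma}

\begin{proof}
By $(\ddagger)$, a class lies in $S^3$ if and only if it dies in the
henselization at every curve of $F$. For the curves on $X$ this means
that it lies in every $A(U)$. The exceptional curves add no condition:
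by Bloch-Ogus theory, an unramified class extends to the henselian
local ring at a closed point of $X$, and so it dies there.

Let $\beta \in S^2 \cap \Br(U)$. Its restriction to any curve in $U$ is
generically zero by $(\ddagger)$. Taking a curve which is smooth at a
given closed point, we get $\beta \in \Br(U)^\perp$.

Conversely, let $\beta \in \Br(U)^\perp$ and let $C$ be a curve of $F$.
The equality $\beta = \lambda(\beta_0, \beta_1)$ spreads out to an
\'etale neighbourhood of a smooth dense open subset
$C^\circ \subset C$. Let $c \in C^\circ$ be a closed point. Evaluating
at $k(c)$-points near $c$, we find
$\beta_0(c) + \{\beta_1(c), a\} = 0$ for all sufficiently small
$a \in k(c)^*$. By local class field theory $\beta_1(c) = 0$, and then
$\beta_0(c) = 0$. Thus $\beta_0 = 0$ by \cite{svh}.
By \cite{hira} (see \cite[Theorem 5.4]{yama}), $\beta_1$ defines a
completely split covering of the smooth completion of $C^\circ$.
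Such a covering extends to an \'etale covering of a regular model which
splits over every point of the special fibre
\cite[Chapter II, \S 2]{saito}. So $\beta_1$ has empty support, and
$\beta \in S^2$.
\end{proof}

\subsection{Residues}
We use Kato's refined Swan conductor \cite[\S\S 5, 6]{kato2}. A similar
use of Kato's ramification theory, for Brauer classes, is made in
\cite{ss2}. Let $L$ be a discrete valuation field with henselization
$L^h$ and residue field $\kappa$ of characteristic $p$. Write
$\omega \mapsto [\omega]$ for the surjection
$\Omega^j_\kappa \to H^{j+1}(\kappa)[p]$. If $\gamma \in H^q(L^h)$ is
not in the image of $\lambda$, there are $m \geq 1$ and a non-zero pair
$(\omega, \omega') \in \Omega^q_\kappa \oplus \Omega^{q-1}_\kappa$ with
\begin{equation}\label{swan}
\{\gamma, 1+\varpi^m z\} = \lambda([\bar{z}\omega], [\bar{z}\omega'])
\quad \text{for all integral } z.
\end{equation}

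Let $\kappa$ be finitely generated of transcendence degree $d \leq 2$
over $\mathbb{F}_p$. Then $\Omega^d_\kappa$ has dimension one and
$H^{d+1}(\kappa)[p] \neq 0$. For $q \leq d+1$, call a class in
$H^q(\kappa)$ {\it degenerate} if its product with any $d+1-q$ elements
of $\kappa^*$ is zero. Call a class in $H^q(L^h)$ degenerate if its
product with any $d+2-q$ elements of $L^*$ is zero.

\begin{lemma}\label{degenerate}
\begin{enumerate}
\item A degenerate class over $L^h$ is of the form $\lambda(a,b)$, with
$a$ and $b$ degenerate.
\item A degenerate class over $\kappa$ of degree $1$ or $d+1$ is zero.
If $d=2$, a degenerate class of degree $2$ lies in the Brauer group of
any smooth projective surface with function field $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that \eqref{swan} holds. If $\omega' \neq 0$, choose $z$
and $d+1-q$ units $u_i$ such that
$[\bar{z}\omega' \wedge \bigwedge_i d\log \bar{u}_i] \neq 0$.
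Multiplying \eqref{swan} by the $u_i$ gives a contradiction. If
$\omega'=0$, argue in the same way with $\omega$, using $d-q$ units and
$\varpi$. So the class is of the form $\lambda(a,b)$. Multiplying by
units shows that $b$ is degenerate. Multiplying by units and $-\varpi$
shows that $a$ is degenerate.

(2) The case of degree $d+1$ is the definition. A degenerate class over
$\kappa$ stays degenerate over the henselization at any prime divisor.
By (1) and induction on $d$, a degenerate character splits along every
prime divisor at which it is unramified. So it is zero by Chebotarev's
theorem. If $d=2$, a degenerate class of degree $2$ therefore dies in
the henselization at every curve, and purity applies.
\end{proof}

We also use Kato's Hasse principle \cite[Theorem 0.7]{kato1}: for a
smooth projective surface over a finite field with function field
$\kappa$, a class in $H^3(\kappa)$ without residues is zero.

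\begin{proposition}\label{residue}
Let $w$ be divisorial with uniformizer $\varpi$. Over $F_w$, every
element of $S^2$ is of the form $\iota(b)$, and every element of $S^3$
is of the form $\{\iota(b), \varpi\}$, for a unique $b \in \Br(Y_w)$.
The class $b$ does not depend on $\varpi$.
\end{proposition}

\begin{proof}
By Lemma \ref{degenerate} and the inclusion
$\{S^2, F^*\} \subset S^3$, it suffices to show that
$\{\alpha, g\} = 0$ over $F_w$ for $\alpha \in S^3[n]$ and $g \in F^*$.
Take a model on which $w$ appears. By weak approximation we may assume
that $g$ is an $n$-th power in the henselizations at the other
components of the special fibre. Then $\{\alpha, g\} \in H^4(F)$ has no
residue on the model except at $w$. Kato's residue maps form a complex
\cite[Proposition 1.7]{kato1}, so the residue at $w$ has no residues on
$Y_w$. It is zero by the Hasse principle. The residue map on $H^4(F_w)$
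is injective, so $\{\alpha, g\}$ vanishes over $F_w$.
\end{proof}

We obtain maps $r^q : S^q \to B$ for $q=2,3$. By Theorem \ref{lg} (3),
and multiplication by a uniformizer when $q=3$,
\begin{equation}\label{onto}
r^q : S^q[n] \to B[n] \quad \text{is surjective for all } n.
\end{equation}

\begin{proposition}\label{brauer}
The kernel of $r^2$ is divisible. Hence $S^2/n \cong B/n$ for all $n$.
\end{proposition}

\begin{proof}
By Theorem \ref{lg} (2), it suffices to show that every
$\beta \in \ker(r^2)$ has empty support. Take a model on which the
closure $\mathcal{C}$ of each ramification curve of $\beta$ is regular.
The residue of $\beta$ along such a curve has empty support. By purity
of the branch locus it defines an \'etale covering of $\mathcal{C}$.
This covering splits over each point $y$ of the special fibre, because
$y$ is the centre of a valuation with residue field $\kappa(y)$.

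Let $R$ be the henselian local ring of the model at a point $y$ of the
special fibre. We have seen that $\beta$ is unramified at all height
one primes of $R$. By purity \cite{gabber} it comes from
$\Br(R) = \Br(\kappa(y))$. Its restriction to a component of the
special fibre of $R$ is zero at the generic point, hence zero. So
$\beta$ vanishes in $\Br(R)$.
\end{proof}

\subsection{The third cohomology}
For $\ell \neq p$, the next lemma also follows from \cite{ss1} when the
model is projective.

\begin{lemma}\label{semistable}
Let $\ell$ be a prime. If $\ell=p$, assume that $\cX$ is strictly
semistable.
\begin{enumerate}
\item Let $\alpha \in H^3(F)[\ell]$. If $\alpha$ dies in the
henselization at every prime divisor of $\cX$, then $\alpha=0$. For
$\ell \neq p$ it is enough that $\alpha$ has no residues on $\cX$.
\item The group $H^3_{\nr}(X)[\ell]$ is finite.
\end{enumerate}
\end{lemma}

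\begin{proof}
Let $\fT$ be $\mu_\ell^{\otimes 2}$ if $\ell \neq p$, and Sato's
complex $\fT_1(2)$ if $\ell=p$. Consider its coniveau spectral
sequence. By purity (\cite[Theorem 1.1.1]{sato1} for $\ell=p$), we have
$E_2^{2,2} = CH^2(\cX)/\ell$ and $E_1^{3,1}=0$. This gives an exact
sequence
\begin{equation}\label{coniveau}
H^3(\cX, \fT) \to E_2^{0,3} \to CH^2(\cX)/\ell \to H^4(\cX, \fT).
\end{equation}
The classes in (1) belong to $E_2^{0,3} \subset H^3(F)[\ell]$. We show
that this group is zero.

Let $\alpha \in E_2^{0,3}$ and $y \in Y$. There is a sequence like
\eqref{coniveau} for $R = \cO^h_{\cX,y}$, and $CH^2(R)=0$ since $R$ is
regular local (see \cite[Lemma 2.1]{kr}). So $\alpha$ comes from
\[ H^3(R, \fT) \cong H^3(\kappa(y))[\ell]. \]
For $\ell=p$, this isomorphism is the rigidity theorem
\cite[Theorem 5.2]{ammn}, combined with the identification of $\fT$
with the syntomic complex \cite{bm}. The right-hand side vanishes
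unless $y$ is a generic point of $Y$. Hence $\Supp(\alpha)$ consists of
divisorial valuations, at which $\alpha$ lies in the image of $\iota$.
In particular $\alpha \in S^3$. Proposition \ref{residue} and the
injectivity of $\lambda$ now show that the support is empty. So
$\alpha=0$ by Theorem \ref{lg} (1).

The group $H^4(\cX, \fT)$ is finite (\cite[Theorem 10.1.1]{sato1} for
$\ell=p$). By \eqref{coniveau}, so are $CH^2(\cX)/\ell$ and its
quotient $CH_0(X)/\ell$. Proposition \ref{basic} (1) with $U=X$ gives
(2).
\end{proof}

To remove the semistability assumption we use an alteration. The error
that it introduces is controlled by the duality of Proposition
\ref{basic} (2).

\begin{theorem}\label{third}
The map $r^3 : S^3 \to B$ is an isomorphism. There is a dense open
subset $U_0 \subset X$ such that $A(U) = S^3$ and
$\Br(U)^\perp/n \cong S^2/n$ for all $U \subset U_0$ and all $n$.
\end{theorem}

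\begin{proof}
By \cite[Theorem 6.5]{dj}, there is a finite extension $F'/F$, of
degree $m$ say, with a strictly semistable projective model over the
integers of a finite extension of $k$. Let $X'$ be its generic fibre.
An element of $N := \ker(r^3)$ dies in the henselization at every curve
of $F$ and at every divisorial valuation. By Lemma \ref{semistable} (1)
it vanishes over $F'$. Hence $mN=0$.

We first construct $U_0$. The group $m H^3_{\nr}(X)\{p\}$ is a
subquotient of $H^3_{\nr}(X')\{p\}$, which is artinian by Lemma
\ref{semistable} (2). The quotient $H^3_{\nr}(X)/m$ is finite by
Proposition \ref{basic} (2). So $H^3_{\nr}(X)\{p\}$ is artinian, and by
Lemma \ref{limit} we have $A(U)\{p\} = S^3\{p\}$ for small $U$.

Let $\alpha \in H^3_{\nr}(X)$ have order prime to $p$. Its residue
$b_i$ along $Y_i$ is unramified outside the double curves of $Y$. The
residue $\theta$ of $b_i$ along a double curve $D$ is a character of
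$\pi_1(D^\circ)$, where $D^\circ$ is the complement of the triple
points. By class field theory, the maximal abelian prime-to-$p$
quotient of $\pi_1(D^\circ)$ is topologically generated by the
Frobenius elements of finitely many closed points $y$.

For each such $y$, choose $f$ which completes the equations of the two
components through $y$ to a regular system of parameters. It defines a
curve $C_y \subset X$. Taking three successive residues of
$\{\alpha, f\}$ in different orders, we see that $\theta(y)$ is, up to
sign, an iterated residue of $\alpha|_{C_y}$. So if $\alpha$ vanishes
on the finitely many curves $C_y$, then all $\theta$ vanish and
$b_i \in \Br(Y_i)$. By \eqref{onto}, $\alpha$ then has the same
residues as an element of $S^3$ of order prime to $p$. By Lemma
\ref{semistable} (1) it equals that element. The curves $C_y$ do not
depend on $\alpha$. Hence there is $U_0$ such that $A(U) = S^3$ for all
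$U \subset U_0$.

By Proposition \ref{basic} (2), the transition maps between the groups
$(\Br(U)^\perp)_{\red}$, for $U \subset U_0$, are isomorphisms. With
Lemma \ref{limit} this gives $\Br(U)^\perp/n \cong S^2/n$.

Finally let $\ell$ be a prime. The group
$(\Br(U_0)^\perp)_{\red}\{\ell\}$ is finite, so multiplication by
$\ell$ on it has kernel and cokernel of the same order. By Propositions
\ref{basic} (2) and \ref{brauer},
\[ |S^3/\ell| = |S^2/\ell| = |B/\ell|. \]
On the other hand, \eqref{onto} gives an exact sequence
\[ 0 \to N/\ell \to S^3/\ell \to B/\ell \to 0. \]
So $N$ is divisible. Since $mN=0$, it is zero.
\end{proof}

\section{The kernel of the Brauer-Manin map}\label{sect-ker}

\subsection{Change of twist}
We need Theorem \ref{lg} (1) with coefficients $\mu_n$. This is the
only place where special integers intervene. The argument uses the
coflasque resolutions of \cite{cts}; compare \cite{kahn}.

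\begin{lemma}\label{twist}
Let $n$ be a power of a prime $\ell$. Let $k_0$ be a field of
characteristic different from $\ell$ such that $k_0(\mu_n)/k_0$ is
cyclic. There are a finite \'etale $k_0$-algebra $k_1$ and a map of
Galois modules which induces an injection
\[ H^3(L, \mu_n) \hookrightarrow H^3(L \otimes_{k_0} k_1) \]
for every field $L \supset k_0$.
\end{lemma}

\begin{proof}
Put $G = \Gal(k_0(\mu_n)/k_0)$. Choose an exact sequence
\[ 0 \to Q \to P \to \Z/n(-1) \to 0, \]
where $P$ is a permutation lattice and $H^1(H, Q)=0$ for all subgroups
$H \subset G$. As $G$ is cyclic, $Q$ is a direct summand of a
permutation lattice, by the theorem of Endo and Miyata
(see \cite[\S 1]{cts}). Let $k_1$ correspond to the latter lattice.
We have an exact sequence
\[ 0 \to \mu_n \to Q \otimes \Q_\ell/\Z_\ell(2)
   \to P \otimes \Q_\ell/\Z_\ell(2) \to 0. \]
The group $H^2(L, P \otimes \Q_\ell/\Z_\ell(2))$ is divisible by the
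Merkurjev-Suslin theorem. So it maps to zero in $H^3(L, \mu_n)$.
\end{proof}

Let $n$ be a prime power. Put $e=2$ if $n$ is special, and $e=1$
otherwise. Lemma \ref{twist} and Theorem \ref{lg} (1) show that
\begin{equation}\label{killed}
\text{a class in } H^3(F, \mu_n)
\text{ with empty support is killed by } e.
\end{equation}
In the special case we apply them over $k(\sqrt{-1})$ and take the norm.

\subsection{Classes with compact support}

\begin{proposition}\label{interior}
Let $n$ be a power of a prime $\ell$. Suppose that
$\xi \in H^3(X, \Z/n(2))$ comes from $H^3_c(U, \Z/n(2))$ for every $U$.
Then $e\xi$ vanishes in $H^3(F)$.
\end{proposition}

\begin{proof}
Replace $\xi$ by $e\xi$. By \eqref{killed} and the hypothesis,
$\xi \cup \eta = 0$ for every $\eta \in H^3(X, \mu_n)$ with empty
support. The image of $\xi$ in $H^3(F)$ lies in $S^3$ by Lemma
\ref{limit}. By Theorem \ref{third}, it suffices to show $r^3(\xi)=0$.

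\smallskip\noindent
{\it The case $\ell \neq p$.}
A class in $H^3(\cX, \mu_n)$ vanishes at each point $y \in Y$. At a
non-generic point this holds because $\kappa(y)$ has cohomological
dimension at most two. At a generic point it follows from Lemma
\ref{twist} over the residue field of $k$ and from Kato's Hasse
principle. So the class dies on each $\cO^h_{\cX,y}$, and has empty
support. Thus $\xi$ is orthogonal to $H^3(\cX, \mu_n)$. By absolute
purity and Poincar\'e duality, this group is dual to
$H^4_Y(\cX, \Z/n(2))$, compatibly with the boundary map
(cf. \cite[\S 2.1]{ew}). Hence $\xi$ extends to $\cX$, and its residues
vanish.

\smallskip\noindent
{\it The case $n=p^s$.}
For a scheme $Z$, let $\mu_Z$ be the \'etale complex
$[\G_m \overset{n}{\to} \G_m]$ in degrees $0$ and $1$. For a henselian
local ring $R$ with residue field $\kappa$ of characteristic $p$,
\begin{equation}\label{local}
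H^1(R, \mu) = R^*/n, \quad H^2(R, \mu) = \Br(\kappa)[n], \quad
H^q(R, \mu) = 0 \ \ (q \geq 3).
\end{equation}
Fix a component $Y_1$, and let $b \in \Br(Y_1)[n]$ be the corresponding
component of $r^3(\xi)$. Lift it to $\rho \in H^2(Y_1, \mu_{Y_1})$.
We have $\mu_{Y_1} = W_s\Omega^1_{Y_1,\log}[-1]$, and the pairing
\begin{equation}\label{milne}
H^2(Y_1, \mu_{Y_1}) \times H^3(Y_1, \mu_{Y_1})
\to H^3(Y_1, W_s\Omega^2_{Y_1,\log}) \cong \Z/n
\end{equation}
is perfect \cite[Theorem 1.14]{milne2}.

Let $j : X \to \cX$ be the inclusion and put
$\Psi(i) = (Rj_*\Z/n(i))|_Y$. By proper base change,
$H^q(X, \Z/n(i)) = H^q(Y, \Psi(i))$. Let $V$ be a dense open subset of
$Y_1$ which meets no other component and whose complement is a curve.
Let $u : V \to Y$ be the inclusion, and let $\tilde{\mu}$ be the
inverse image of $\mu_{\cX}$ on $V$. By Proposition \ref{residue}, for
$V$ small enough we have
\[ \xi|_V = \{\tilde{\rho}, \varpi\} \quad \text{in } H^3(V, \Psi(2)), \]
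where $\varpi$ is an equation of $Y_1$ along $V$ and
$\tilde{\rho} \in H^2(V, \tilde{\mu})$ reduces to $\rho|_V$.
Let $\pi : Z \to Y_1$ be the normalization of $Y_1 \setminus V$.
We claim the following.
\begin{enumerate}
\item[(i)] Every $\eta \in H^3(Y_1, \mu_{Y_1})$ with $\pi^*\eta=0$
comes from a class $\tilde{\eta} \in H^3(Y, u_!\tilde{\mu})$.
\item[(ii)] For such $\eta$ we have $\rho \cup \eta = 0$.
\end{enumerate}
The condition $\pi^*\eta=0$ says that $\eta$ is orthogonal, under
\eqref{milne}, to the classes of the components of $Y_1 \setminus V$.
So the claims imply that $\rho$ is a combination of these classes, and
then $b=0$.

To prove (i), let $\mathcal{A}$ be the fibre of
$\mu_{Y_1} \to \pi_*\mu_Z$, and let $\mathcal{D}$ be the cone of
$u_!\tilde{\mu} \to \mathcal{A}$. It suffices to show
$H^3(Y_1, \mathcal{D})=0$. Let $\epsilon$ be the projection to the
Nisnevich site. By \eqref{local}, the stalk of
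$R^q\epsilon_*\mathcal{D}$ vanishes for $q \geq 1$ on $V$, for
$q \geq 2$ at the generic points of $Y_1 \setminus V$, and for
$q \geq 3$ everywhere. So this sheaf is supported in dimension at most
$2-q$, and its Nisnevich cohomology in degree $3-q$ is zero.

To prove (ii), let $\eta_X \in H^3(Y, \Psi(1)) = H^3(X, \mu_n)$ be the
image of $\tilde{\eta}$. By \eqref{local} it dies on each
$\cO^h_{\cX,y}[1/p]$. So it has empty support, and
$\xi \cup \eta_X = 0$ in $H^6(Y, \Psi(3))$. Up to sign, this product is
the image of
$\{\tilde{\rho} \cup \tilde{\eta}, \varpi\} \in H^6(Y, u_!u^*\Psi(3))$.

The complex $\Psi(3)$ lies in degrees at most $3$, by Artin vanishing
over the maximal unramified extension of $k$. The tame symbol on its
top cohomology sheaf defines a map $\Psi(3) \to \nu^2_Y[-3]$. Here
$\nu^2_Y$ is the kernel of the residue map on the sum of the sheaves
$W_s\Omega^2_{\log}$ of the generic points of $Y$ \cite[\S 3]{sato1}.
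On $V$, consider the composite
\[ \tilde{\mu} \otimes^{\mathbb{L}} \tilde{\mu}[-1]
   \overset{\varpi}{\longrightarrow} \Psi(3)
   \to W_s\Omega^2_{V,\log}[-3]. \]
Its source lies in degrees at most $3$, so it is determined by the map
on the top cohomology sheaves. That map is
$f \otimes g \mapsto \pm\, d\log\bar{f} \wedge d\log\bar{g}$. Hence the
composite is, up to sign, reduction followed by the product. It follows
that $\rho \cup \eta$ has trivial image in $H^3(Y, \nu^2_Y)$. The trace
isomorphism in \eqref{milne} factors through this group
\cite[Theorem 1.2.2]{sato2}, so $\rho \cup \eta = 0$.
\end{proof}

\subsection{Proofs of the main results}

\noindent
{\it Proof of Theorem \ref{main}.}
Take $U_0$ as in Theorem \ref{third}. Then $A(U) \cong B$ for
$U \subset U_0$, and (1) follows from Proposition \ref{basic} (1).
Assertion (3) follows from Theorem \ref{third} and Proposition
\ref{brauer}.

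For (2), we may assume that $n$ is a prime power. The kernel of
$\delta_{U,n}$ is the image of $H^3_c(U, \Z/n(2))$ in $H^3(F)$. Since
$H^3(X, \Z/n(2))$ is finite, there is $U_n \subset U_0$ such that the
image of $H^3_c(U, \Z/n(2))$ in it is the same for all $U \subset U_n$.
Proposition \ref{interior} applies to every element of this image, so
$\ker(\delta_{U,n})$ is killed by $e$.
\qed

\medskip\noindent
{\it Proof of Theorem \ref{tate}.}
Condition (a) is equivalent to the vanishing of the torsion-free group
$TB := \varprojlim_n B[n]$ (see \cite{milne1}). We have
\[ \ker(\hat{\psi}_U) = \varprojlim_n \ker(\psi_U/n). \]
The groups $B[n]$ are finite, so this is a quotient of $TB$ for
$U \subset U_0$. Thus (a) implies (b), which implies (c).

Suppose that (a) fails, and take a non-zero $(b_n)_n \in TB$. Then
$2b_n \neq 0$ for some $n$. By Theorem \ref{main} (2) we have
$\delta_{U,n}(b_n) \neq 0$ for all $U \subset U_n$. So (c) fails.

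If $X$ becomes rational over an extension of $k$ of degree $m$, then
$H^3_{\nr}(X)$ is killed by $m$. By Proposition \ref{basic} (1), the
map $\ker(\psi_U/mn) \to \ker(\psi_U/n)$ is then zero for all $U$ and
$n$. So $\hat{\psi}_U$ is injective.

Finally, if $\hat{\psi}_U$ is injective, then
$\ker(\psi_U) = \bigcap_n nC_0(U)$. This is the maximal divisible
subgroup, because every $C_0(U)[n]$ is finite.
\qed

\begin{example}
Suppose that $X$ has good reduction $Y$. For $n$ not special and $U$
small, we get $\ker(\psi_U/n) \cong \Br(Y)[n]$. This explains the
groups $(\Z/2)^2$ and $(\Z/3)^2$ found in \cite[\S 6]{yama} for certain
Ch\^atelet and cubic surfaces with good reduction: they are the Brauer
groups of the reductions. If $Y$ is an abelian surface or a product of
curves, the Tate conjecture is known. Then $\ker(\psi_U)$ is divisible,
by $p$ as well as by the other primes, for all $U \subset U_0$.
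\end{example}

\begin{remark}
Every surface over a finite field of characteristic $p$ is birational
to a hypersurface. Lifting the equation shows that it is birational to
some $Y_w$, for some surface over a $p$-adic field. So the injectivity
of $\hat{\psi}_U$ for all small open subsets of all such surfaces is
equivalent to the Tate conjecture for surfaces over finite fields of
characteristic $p$.
\end{remark}

\end{document}
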